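\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AHd}{\mathcal{M}^0_2}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Se}{\mathrm{Se}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
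\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{$D_k$ gravitational instantons from a single coercive estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schroers and Singer proved that the Atiyah--Hitchin metric and $k$ Taub--NUT metrics can be glued to a family of $D_k$ ALF gravitational instantons which is smooth, on a $5$-manifold with corners, down to the value zero of the adiabatic parameter. We give a short proof of their theorem. The long-range part of the correction is taken to be a Newtonian potential of the short-range part. The hyperK\"ahler condition then becomes one equation for an exponentially decaying function, and Hardy's inequality shows that its linearization is a small perturbation of the Laplacian plus a positive constant. No formal solution, parametrix or pseudodifferential calculus is needed.
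\end{abstract}

\maketitle

\section{Introduction and conclusion}

\subsection{First statement of the main result}

A $D_k$ ALF gravitational instanton is a complete hyperK\"ahler $4$-manifold whose end is asymptotic to the Gibbons--Hawking metric with potential $1+(k-2)/|x|$, divided by an involution covering $x\mapsto -x$. The basic example, with $k=0$, is the moduli space $\AHd$ of centred $2$-monopoles with the Atiyah--Hitchin metric $g_{\AH}$ \cite{AH}. Sen \cite{Sen} proposed that further examples should arise by placing $k$ copies of the Taub--NUT space $(\TN,g_{\TN})$ far out in the end of $\AHd$. Schroers and Singer \cite[Theorem 1.1]{SS} showed that this is so.

\begin{thm}\label{t0}
Suppose that $0,\pm p_1,\ldots,\pm p_k$ are distinct points of $\RR^3$. For all small $\ve>0$, the metric obtained by gluing $g_{\AH}$ to Taub--NUT metrics centred at $\pm p_\nu/\ve$ can be changed by $O(\ve)$ so as to become a $D_k$ ALF gravitational instanton.
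\end{thm}

Their main result is much sharper. It says that the whole family is smooth on a manifold with corners which includes both $\ve=0$ and spatial infinity. We restate it as Theorem~\ref{main} below, and the purpose of this paper is to give an elementary proof.

\subsection{Motivation}

In a suitable gauge the linearized hyperK\"ahler equation is the scalar Poisson equation. The Laplacian $\Delta$ of an ALF space has no spectral gap, because circle-invariant functions behave like functions on $\RR^3$. Solutions therefore decay slowly, and their expansions have to be followed through every asymptotic regime. This accounts for most of the analysis in \cite{SS}.

We write the unknown as $u+U$, where $u$ decays exponentially and $U$ is a function on $\RR^3$ which is \emph{determined by $u$}. It is a small constant $t$ times a smoothed Newtonian potential of the circle average of $u$. Then
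\[
\Delta(u+U)\approx(\Delta+t)u ,
\]
and $\Delta+t$ is uniformly invertible on spaces with a small exponential weight. Moreover $U$ enters only through $2$-forms pulled back from $\RR^3$. The product of two such forms is zero, so the slow decay of $U$ is never seen in the nonlinear equation for $u$. In the end $u$ is flat at every boundary face except the Atiyah--Hitchin one, and the expansion of $U$ is read off from its defining integral.

\subsection{The adiabatic Gibbons--Hawking Ansatz}\label{sGH}

This subsection and the next two recall the setting of \cite{SS}. Our variables $y$ and $x$ are called $x$ and $x'$ there. Put $P=\{\pm p_1,\ldots,\pm p_k\}$, $P_0=P\cup\{0\}$ and
\[
h(y)=\sum_{p\in P_0}\frac{m_p}{|y-p|},\qquad m_0=-2,\quad m_p=\tfrac12\ \ (p\in P).
\]
Take the circle bundle over $\RR^3\setminus P_0$ with a connection form $\alpha$ such that $\rd\alpha=*\rd h$. Adding a fixed point over each $p\in P$ gives a smooth $4$-manifold $N$. With
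\[
x=y/\ve,\qquad r=|x|,\qquad V=1+\ve h(y),
\]
the Gibbons--Hawking metric \cite{GH}
\[
g_{\GH}=V|\rd x|^2+V^{-1}\alpha^2
\]
is smooth and hyperK\"ahler on $\{r\geq4\}\subset N$, where $V\geq\frac12$. The map $y\mapsto-y$ lifts to a free isometric involution $\iota$ with $\iota^*\alpha=-\alpha$. Objects on $N/\iota$ will be treated as $\iota$-invariant objects on $N$.

For $p\in P_0$ put $x_p=(y-p)/\ve$, and let $(N_p,\alpha_p)$ be the Gibbons--Hawking space with the one-pole potential $V_p=1+m_p/|x_p|$. For $p\in P$ this is $\TN\cong\CC^2$. Fix $\delta>0$ so that the balls $B(p,3\delta)$ are disjoint. Over $B(p,3\delta)$ we identify $N$ with $N_p$ in such a way that
\begin{equation}\label{eloc}
V=V_p+\ve h_p(y),\qquad \alpha=\alpha_p+A_p .
\end{equation}
Here $h_p$ is the regular part of $h$ at $p$, and $A_p$ is the primitive of $*\rd h_p$ given by the radial Poincar\'e lemma. In particular $A_p$ is smooth on the ball and has no radial component.

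\subsection{The Atiyah--Hitchin manifold}\label{sAH}

We use the following facts from \cite{AH,GM}. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. Write $n_1,n_2,n_3$ for the columns of a matrix in $SO(3)$, and define left-invariant forms by $\rd n_i=\sigma_ln_j-\sigma_jn_l$, so that $\rd\sigma_i=-\sigma_j\wedge\sigma_l$. The manifold $\AHd$ is connected, complete, hyperK\"ahler and not flat. The complement of its core $\mathbb{RP}^2$ is the quotient of $(\pi,\infty)\times SO(3)$ by the diagonal matrices, and there
\begin{equation}\label{eAH}
g_{\AH}=f^2\rd r^2+\sum a_i^2\sigma_i^2,\qquad f=-\frac{a_2}{r},\qquad
\frac{2a_ja_l}{f}\,\frac{\rd a_i}{\rd r}=(a_j-a_l)^2-a_i^2 .
\end{equation}
Up to errors which decay exponentially with all their derivatives, the $a_i$ agree with the particular solution
\begin{equation}\label{eTN}
a_1=a_2=r\sqrt{1-2/r},\qquad a_3=-2/\sqrt{1-2/r}.
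\end{equation}
On setting $x=rn_3$ and $\alpha_0=-2\sigma_3$, this solution becomes the Gibbons--Hawking metric of $N_0/\iota$. We identify the regions $\{r\geq4\}$ of $\AHd$ and $N_0/\iota$ in this way, and we alter $r$ near the core to make it smooth, positive and less than $4$ there.

\subsection{Improved statement of Theorem~\ref{t0}}\label{sW}

Let $I=[0,\ve_0)$ with $7\ve_0<\delta$. For $0<\ve<\ve_0$, the Sen space $\Se_\ve$ is the union of $\{r<3\delta/\ve\}\subset\AHd$ and $\{r>4\}\subset N/\iota$, glued by the identifications just made.

Let $\ol{\RR^3}$ be the radial compactification of $\RR^3$. The form $*\rd h$ is smooth on the real blow-up $[\ol{\RR^3};P_0]$, so the circle bundle and $\alpha$ extend smoothly over this space. Let $X_{\ad}$ be the quotient of the extended bundle by $\iota$. The union $\cW^\circ$ of the $\Se_\ve$ is the interior of a $5$-manifold with corners $\cW$, on which $\ve$ is a proper map $\pi:\cW\to I$. It is covered by open sets of three kinds, taken modulo $\iota$ where appropriate.
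\begin{enumerate}
\item[(A)] The products with $I$ of $\{r<7\}\subset\AHd$ and of $\{|x_p|<7\}\subset N_p$, for $p\in P$.
\item[(B)] For $p\in P_0$, the product of $\{|x_p|=1\}\subset N_p$ with
\[
\{(\rho,s): 0\leq\rho<\tfrac14,\ 0\leq s<3\delta,\ \rho s<\ve_0\}.
\]
Here $\rho=1/|x_p|$, $s=|y-p|$ and $\ve=\rho s$.
\item[(C)] The product with $I$ of the part of $X_{\ad}$ where $|y-p|>\delta$ for all $p\in P_0$.
\end{enumerate}
The set $\pi^{-1}(0)$ is the union of the boundary hypersurfaces $X_{\ad},X_0,\ldots,X_k$, where $X_0$ compactifies $\AHd$ and $X_\nu$ compactifies the copy of $\TN$ at $\pm p_\nu$. The remaining boundary hypersurface is spatial infinity, $I_\infty=\{1/|y|=0\}$.

The rescaled vertical tangent bundle $T_\phi(\cW/I)$ extends the tangent bundle of the fibres from $\cW^\circ$ to $\cW$. Over (A) it is the tangent bundle of the first factor. Over (B) and (C) its dual has the frame
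\begin{equation}\label{eframe}
\rd x_1,\ \rd x_2,\ \rd x_3,\ \alpha .
\end{equation}
Here and below $\rd$ is the exterior derivative along the fibres of $\pi$. We can now state \cite[Theorem 1.8]{SS}.

\begin{thm}\label{main}
If $\ve_0$ is small enough, then $T_\phi(\cW/I)$ carries a smooth metric $\bg$ which is a $D_k$ ALF hyperK\"ahler metric on $\Se_\ve$ for each $\ve\in(0,\ve_0)$, and which satisfies
\begin{equation}\label{ebv}
\bg|X_0=g_{\AH},\qquad \bg|X_\nu=g_{\TN}\quad(1\leq\nu\leq k),\qquad
\bg|X_{\ad}=\frac{|\rd y|^2}{\ve^2}+\alpha^2 .
\end{equation}
\end{thm}

Any two smooth metrics with the boundary values \eqref{ebv} differ by $O(\ve)$, so Theorem~\ref{t0} follows.

\subsection{Further background}

Other constructions of $D_k$ instantons are given in \cite{CH,BM,Auv}, and the classification is in \cite{CC}. None of these results is used here. The proof of Theorem~\ref{main} in \cite{SS} builds a formal solution by solving alternately on the $X_\nu$ and on $X_{\ad}$. It then inverts the Laplacian on $\cW$ by patching model inverses, those on the $X_\nu$ being constructed in the fibred-boundary pseudodifferential calculus. Zhu \cite{Zhu} applied the same method with the double cover of $\AHd$ at the centre. Foscolo \cite{Fos} and Salm \cite{Salm1,Salm2} carried out related gluings in weighted H\"older spaces, for K3 surfaces and for instantons of slower volume growth, and Foscolo pointed out that his construction should extend to Sen's spaces. Their theorems do not assert smoothness at $\ve=0$.

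Several of our ingredients are borrowed. The formulation by triples of $2$-forms is Donaldson's \cite{Don}, and its reduction to the scalar Laplacian is used in \cite{SS,Salm2}. The observation that circle-invariant corrections can be made basic, and then drop out of the quadratic term, is taken from \cite[\S5]{SS}. The Poincar\'e inequality on the circle fibres is a familiar tool in this subject; see for example \cite{Salm1}. Conjugation by a small exponential weight is the method of Combes and Thomas \cite{CT}, and the division of a Coulomb potential into a screened part and a smooth long-range part is in the spirit of Ewald summation \cite{Ew}. What we add is the coupling of $U$ to $u$ in \eqref{eansatz} and the coercive estimate to which it leads, Theorem~\ref{tlin}. These replace the formal solution, the model inverses and the patching.

\subsection{Plan}

In \S\ref{s2} we record two identities for triples and compare the model triples. The initial approximation and a vector field for differentiating in $\ve$ are defined in \S\ref{s3}. The equation and the estimate are in \S\ref{s4}, and \S\ref{s5} solves the equation and proves smoothness. Beyond the Hardy, Poincar\'e and Sobolev inequalities and basic functional analysis, we need only the interior $L^2$ and Schauder estimates for elliptic systems \cite[Chapter 6]{Mor}.

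\subsection{Outlook}

The Atiyah--Hitchin metric enters the proof only through Lemma~\ref{lmodels}(ii). That lemma also holds for the double cover of $\AHd$ with the metric $\frac14g_{\AH}$, if we take $m_0=-1$. So the same argument proves the gluing theorem of \cite{Zhu}.

\section{HyperK\"ahler triples}\label{s2}

A triple $\omega=(\omega_1,\omega_2,\omega_3)$ of $2$-forms on an oriented $4$-manifold is \emph{definite} if the matrix $(\omega_i\wedge\omega_j)$ is positive-definite. There is then a unique metric $g_\omega$ for which the $\omega_i$ are self-dual and the volume form is $\vol=\frac16\sum\omega_i^2$. It is a smooth pointwise function of $\omega$. Given such a background triple, let $Q(\zeta,\zeta')$ be the trace-free symmetric part of the matrix $(\zeta_i\wedge\zeta'_j)/\vol$. This is a symmetric bilinear form on triples, with values in $S^2_0\RR^3$.

We use the standard fact that a closed definite triple $\zeta$ with $Q(\zeta,\zeta)=0$ is \emph{hyperK\"ahler}: the metric $g_\zeta$ is hyperK\"ahler, with K\"ahler forms $\zeta_i$ (see \cite{Don} and \cite[\S2]{Fos}). For example, $g_{\GH}$ comes from the $\iota$-invariant triple
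\[
\Omega_i=\rd x_i\wedge\alpha+V\,\rd x_j\wedge\rd x_l,\qquad (i,j,l)\text{ cyclic}.
\]
We write $\Omega^p$ for the corresponding triple on $N_p$.

\subsection{Two kinds of perturbation}

Let $u$ be an $S^2_0\RR^3$-valued function on a manifold with a definite triple $\omega$. Let $U$ be an $S^2_0\RR^3$-valued function of $x\in\RR^3$, with rows $U_i$, and let $\dv U$ be the vector with components $\dv U_i$. Writing $\mathbf e_i$ for the standard basis of $\RR^3$, define exact triples
\[
(Su)_i=-\sum_j\rd(\nabla u_{ij}\hook\omega_j),\qquad
(BU)_i=\rd\big((\curl U_i+\mathbf e_i\times\dv U)\cdot\rd x\big).
\]
The triple $BU$ is pulled back from $\RR^3$, and it is $\iota$-invariant if $U$ is even. Let $\Delta=\rd^*\rd$ be the Laplacian of $g_\omega$ and let $\Delta_0=-\sum\p_i^2$, where $\p_i=\p/\p x_i$.

\begin{lem}\label{lid}
\textup{(i)} If $\omega$ is hyperK\"ahler, then $Q(\omega,Su)=\Delta u$.

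\textup{(ii)} With $\Omega$ as background triple, $Q(\Omega,BU)=V^{-1}\Delta_0U$. With any background, $Q(BU,BU)=0$.
\end{lem}

\begin{proof}
(i) For a real function $v$, the form $\rd(\nabla v\hook\omega_j)=\cL_{\nabla v}\omega_j$ is a multiple of $i\p\bar\p v$ for the $j$-th complex structure. Its product with $\omega_l$ therefore vanishes if $l\neq j$. Its product with $\omega_j$ is $\cL_{\nabla v}\vol=-(\Delta v)\vol$. Hence $(Su)_i\wedge\omega_l=(\Delta u_{il})\vol$.

(ii) For a vector field $b$ on $\RR^3$ we have $\rd(b\cdot\rd x)\wedge\Omega_l=V^{-1}(\curl b)_l\,\vol$. If $z=\dv U$, then
\[
\big(\curl(\curl U_i+\mathbf e_i\times z)\big)_l=\Delta_0U_{il}+(\p_lz_i-\p_iz_l)+\delta_{il}\dv z ,
\]
and the trace-free symmetric part of this matrix is $\Delta_0U$. The last assertion holds because there are no non-zero $4$-forms on $\RR^3$.
\end{proof}

\subsection{Triples for the models}

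\begin{lem}\label{lmodels}
\textup{(i)} Over $B(p,3\delta)$ we have $\Omega=\Omega^p+\rd\eta^p$. Each $\eta^p_i$ is a combination of $\rd x_1,\rd x_2,\rd x_3$ whose coefficients are smooth functions of $y$ alone and vanish at $p$. The triple $\eta^0$ is $\iota$-invariant.

\textup{(ii)} The metric $g_{\AH}$ has a hyperK\"ahler triple $\omega_{\AH}$ which equals $\Omega^0+\rd\tau$ for $r\geq4$. Here $\tau$ is $\iota$-invariant, and $\tau$ and all its derivatives are $O(e^{-2\lambda r})$ for some $\lambda\in(0,1)$.
\end{lem}

\begin{proof}
(i) By \eqref{eloc}, $\ve(\Omega_i-\Omega_i^p)=\rd y_i\wedge A_p+h_p\,\rd y_j\wedge\rd y_l$. This is a smooth closed form on the ball and is independent of $\ve$. Take its radial primitive and divide by $\ve$.

(ii) The equations \eqref{eAH} give $(a_i(a_j+a_l))'=-2fa_i$. Summing over cyclic permutations, we obtain the $\RR^3$-valued form
\[
\omega_{\AH}:=\rd\Big(\frac12\sum a_i(a_j+a_l)\,n_i\sigma_i\Big)
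=\sum n_i\,\big({-fa_i}\,\rd r\wedge\sigma_i+a_ja_l\,\sigma_j\wedge\sigma_l\big).
\]
It is closed, and the right-hand side shows that it is a hyperK\"ahler triple for $g_{\AH}$. On a non-flat hyperK\"ahler $4$-manifold a locally defined parallel $2$-form is a constant combination of the K\"ahler forms, so $\omega_{\AH}$ extends over the core. Substituting \eqref{eTN} in the same formula gives $\Omega^0$. Take $\tau$ to be the difference of the two primitives.
\end{proof}

Both parts are known; compare \cite[\S2]{SS}, and \cite[\S2]{EL} for (ii). We fix $\lambda$ from now on.

\section{The gluing space}\label{s3}

A tensor along the fibres of $\pi$ will be called \emph{smooth} if it is a smooth section, up to the boundary of $\cW$, of the corresponding tensor bundle of $T_\phi(\cW/I)$. It is \emph{exponentially small} if it is $e^{-\lambda r}$ times a smooth tensor. The following facts are visible in the charts (A)--(C).
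\begin{itemize}
\item The functions $\ve$ and $1/r$ and the form $\rd r$ are smooth. So are $x/r$ and $\rd x$, where $r\geq4$.
\item The function $1/r$ vanishes on every boundary hypersurface except $X_0$.
\item Both classes of forms are preserved by $\rd$.
\item A smooth tensor which vanishes on $\pi^{-1}(0)$ is $\ve$ times a smooth tensor.
\end{itemize}
We shall decrease $\ve_0$ finitely many times. Since $\pi$ is proper, we may assume that all derivatives of our smooth data are bounded. Constants $C$ never depend on $\ve$.

Fix smooth cut-off functions with values in $[0,1]$: a function $\chi$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$, and a function $\psi=\psi(r)$ equal to $0$ for $r\leq5$ and to $1$ for $r\geq6$.

\subsection{Initial approximation}

\begin{prop}\label{papprox}
There is a smooth closed definite triple $\omega$ on $\cW$ such that $\omega|X_0=\omega_{\AH}$, the metric $g=g_\omega$ has the boundary values \eqref{ebv}, and $\omega-\Omega$ is exponentially small on $\{r\geq4\}$.
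\end{prop}

\begin{proof}
In (B) we have $V=1+m_p\rho+\ve h_p$, and in (C) we have $V=1+\ve h$. So $\Omega$ is smooth in these charts, and $V=1$ on $X_{\ad}$. By Lemma~\ref{lmodels}(i), $\Omega$ is also smooth in the Taub--NUT charts (A), and it restricts to $\Omega^p$ on the face lying over $p$. On $\{r\geq4\}$ put
\[
\omega=\Omega+\rd\big(\chi(|y|)\,\tau-(1-\psi)\,\eta^0\big).
\]
For $r\leq5$ this equals $\Omega^0+\rd\tau$, so it extends over the core as $\omega_{\AH}$. The added term is exponentially small, and hence vanishes on $X_{\ad},X_1,\ldots,X_k$. On $X_0$ we have $y=0$, so $\omega|X_0=\omega_{\AH}$. Thus $\omega$ is definite along the compact set $\pi^{-1}(0)$, and so everywhere if $\ve_0$ is small.
\end{proof}

From now on $Q$, $S$, $\Delta$, $\nabla$ and all norms refer to $\omega$ and $g$. The curvature of $g$ and its covariant derivatives are smooth, and hence bounded. Every point of $\Se_\ve$ has a neighbourhood of fixed size which is uniformly bi-Lipschitz to a euclidean ball; in (B) and (C) one uses $x$ and a fibre angle $\theta$ as coordinates. So the manifolds $(\Se_\ve,g)$ are complete and have bounded geometry, uniformly in $\ve$. In particular the Sobolev inequalities and interior elliptic estimates hold with uniform constants.

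On $\{r\geq4\}$ the metrics $g$ and $g_{\GH}$ are uniformly equivalent, and $V^{-1}=|\rd x_1|^2_{g_{\GH}}$ is smooth. The volume element of $g_{\GH}$ is $V\,\rd\theta\,\rd^3x$, and
\begin{equation}\label{evol}
\int_{B(a,1)}|V|\,\rd^3x\leq C\quad\text{for all }a\in\RR^3 .
\end{equation}

\subsection{Differentiation in $\ve$}

Let $y\cdot\nabla$ be the horizontal lift to $N$ of the Euler vector field. On $N\times(0,\ve_0)$ define
\[
T=\frac{\p}{\p\ve}+\frac{1-\beta(y)}{\ve}\;y\cdot\nabla,\qquad \beta(y)=\sum_{p\in P}\chi(|y-p|).
\]
This vector field is invariant under $\iota$ and the circle action, and
\begin{equation}\label{exi}
\xi:=Tx=-\ve^{-2}\beta(y)\,y .
\end{equation}
Thus $T$ follows the Taub--NUT centres, and away from them it keeps $x$ fixed. Since $A_0$ has no radial component, $T$ agrees for $|y|<3\delta$ with $\p/\p\ve$ on $\AHd\times I$. It therefore extends to $\cW^\circ$, and its flow identifies the different $\Se_\ve$. The size of $T$ is measured by
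\[
\kappa=(\ve+1/r)^{-1}\leq\min(r,1/\ve).
\]

\begin{lem}\label{lT}
\textup{(i)} The operator $\kappa^{-1}\cL_T$ preserves smooth tensors, and $Tx$, $Tr$, $T\kappa$ lie in $\kappa^2C^\infty$.

\textup{(ii)} Let $\gamma>0$ and $v\in C^\infty(\cW^\circ)$. Suppose that $e^{cr}\nabla^mT^jv$ is bounded for all $m,j$ and all $c<\gamma$. Then $e^{cr}v\in C^\infty(\cW)$ for all $c<\gamma$.
\end{lem}

\begin{proof}
(i) Suppose first that $|y|<3\delta$. In (A), $T=\p_\ve$. In (B), $T=r\p_s=(1+s)\kappa\,\p_s$, and $\cL_T$ annihilates the frame $\rd x_i,\alpha_0$.

Where $|y|>\delta$, the function $\ve\kappa$ is smooth and positive, so we may consider $\ve T$ instead. In (A) this is $\ve\p_\ve$ minus half the Euler field of $\CC^2$. In (B) it is $\rho\p_\rho+(1-\beta)\,y\cdot\nabla$, and in (C) it is $\ve\p_\ve+(1-\beta)\,y\cdot\nabla$. These vector fields are smooth, and so are the forms
\[
\cL_{\ve T}\,\rd x_i=-\sum_l\frac{\p(\beta y_i)}{\p y_l}\,\rd x_l,\qquad
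\cL_{\ve T}\,\alpha=(1-\beta)\,(y\cdot\nabla)\hook*\rd h .
\]
The last assertion follows from \eqref{exi}, which also gives $T(\kappa^{-1})=1+\beta/|y|$.

(ii) Let $Z$ be a smooth vector field on $\cW$ in the ordinary sense. Then $Z-(Z\ve)T$ is tangent to the fibres, and we claim that it is $r^2$ times a smooth section of $T_\phi(\cW/I)$. Note that $\kappa/r$ is smooth. In (A) the claim holds because $\kappa^{-1}T$ is smooth. In (B) and (C) the components with respect to \eqref{eframe} are $Zx_i-(Z\ve)\xi_i$ and $\alpha(Z)$, and these lie in $r^2C^\infty$ because $x/r$ and $1/r$ are smooth.

By this claim and (i), any derivative $Z_1\cdots Z_n(e^{cr}v)$ is bounded by finitely many terms $Cr^{n'}e^{cr}|\nabla^mT^jv|$. These are bounded, by the hypothesis for a slightly larger $c$. A function with bounded derivatives of all orders extends smoothly to the boundary.
\end{proof}

\section{The equation and its linear theory}\label{s4}

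\subsection{The equation}

Fix a radial function $\varphi\geq0$ in $C_c^\infty(B(0,1))$ with integral $1$, and let $K=\varphi*(4\pi|x|)^{-1}$. Then $K$ is smooth, $\Delta_0K=\varphi$, and $K=(4\pi|x|)^{-1}$ for $|x|\geq1$. For $u:\Se_\ve\to S^2_0\RR^3$ let $\bar u$ be its average over the circle orbits, an even function of $x$ defined for $r\geq4$. Using convolution in $x$, put
\[
Gu=K*(\psi\bar u),\qquad \Pi u=V^{-1}\psi\cdot\big(\varphi*(\psi\bar u)\big).
\]
With a constant $t>0$ to be chosen, we look for a hyperK\"ahler triple of the form
\begin{equation}\label{eansatz}
\wh\omega=\omega+Su+tB(\psi\,Gu).
\end{equation}

By Lemma~\ref{lid}(ii) and Proposition~\ref{papprox},
\[
Q(\omega,B(\psi U))=V^{-1}\psi\,\Delta_0U+EU,\qquad E=\sum_{|J|\leq2}E_J\,\p^J ,
\]
where the coefficients $E_J$ are exponentially small and supported in $\{r\geq5\}$. (They include those of $V^{-1}[\Delta_0,\psi]$.) The term quadratic in $B$ vanishes, so
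\begin{equation}\label{eF}
\cF(u):=\tfrac12Q(\wh\omega,\wh\omega)=F+Lu+Du+q(u,u),
\end{equation}
where
\begin{align*}
F&=\tfrac12Q(\omega,\omega), & Lu&=\Delta u+t\,\Pi u+t\,EGu,\\
Du&=Q(\omega,Su)-\Delta u, & q(u,u')&=Q\big(Su,\tfrac12Su'+tB(\psi\,Gu')\big).
\end{align*}

The function $F$ and the coefficients of the second-order operator $D$ are smooth expressions in $\omega$ and its derivatives. They vanish for a hyperK\"ahler triple, by Lemma~\ref{lid}(i). By Proposition~\ref{papprox} they are therefore exponentially small and vanish on $X_0$. After multiplication by $e^{3\lambda r/4}$ they are still smooth and vanish on all of $\pi^{-1}(0)$. Hence
\begin{equation}\label{esmall}
F\text{ and the coefficients of }D\text{ lie in }\ve\,e^{-3\lambda r/4}C^\infty(\cW).
\end{equation}

\subsection{Function spaces}

Let $\|\cdot\|$ be the norm of $L^2(\Se_\ve)$. For $0<c\leq\lambda/2$ let $H^m_c=e^{-cr}H^m(\Se_\ve)$, with norm $\|u\|_{m,c}=\|e^{cr}u\|_{H^m}$. The two non-local operators are smoothing: for all $J$ and $m$,
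\begin{equation}\label{eG}
\sup_{\RR^3}|\p^JGu|\leq C_J\,c^{-1/2}\|u\|_{0,c},\qquad \|\Pi u\|_{m,c}\leq C_m\|u\|_{0,c},
\end{equation}
with constants independent of $c$. Indeed $|\p^JK(x)|\leq C_J/|x|$ and $V\geq\frac12$, while scaling gives
\[
\sup_x\int\frac{e^{-2c|x'|}}{|x-x'|^2}\,\rd^3x'=\frac{C}{c}.
\]
So the first bound follows from the Cauchy--Schwarz inequality. For the second, note that
\[
|\nabla^m\Pi u|^2\leq C_m\int_{B(x,1)}|\psi\bar u|^2\,\rd^3x'
\]
at any point over $x$. Multiply by $e^{2cr}$, integrate, and use \eqref{evol}. Since $|e^{c(|x|-|x'|)}-1|\leq Cc$ for $|x-x'|\leq1$, the same computation gives
\begin{equation}\label{ecomm}
\|e^{cr}\Pi(e^{-cr}v)-\Pi v\|\leq Cc\,\|v\| .
\end{equation}
By \eqref{evol} and \eqref{eG}, $L-\Delta:H^0_c\to H^m_c$ is bounded uniformly in $\ve$, for every $m$.

\subsection{Coercivity}

The next lemma says that $\Pi$ is close to the identity on slowly varying functions.

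\begin{lem}\label{lH}
For $v\in C_c^\infty(\Se_\ve)$ we have $\|v/r\|+\|\Pi v-v\|\leq C\|\rd v\|$.
\end{lem}

\begin{proof}
On $\{r\geq4\}$ we may compute with $g_{\GH}$. If $\nabla^h$ denotes the horizontal lift of the euclidean gradient, then
\[
|v|^2\,\vol=V|v|^2\,\rd\theta\,\rd^3x,\qquad
|\rd v|^2\,\vol=\big(|\nabla^hv|^2+V^2|\p_\theta v|^2\big)\,\rd\theta\,\rd^3x .
\]
Now $V\geq\frac12$, and the euclidean gradient $\nabla_0\bar v$ is the average of $\nabla^hv$. Wirtinger's inequality on the circles, and Hardy's inequality $\int_4^\infty|\bar v|^2\rd r\leq4\int_4^\infty|\p_r\bar v|^2r^2\rd r$ on the rays, therefore give
\[
\int_{r\geq4}|v-\bar v|^2\,\vol+\int_{r\geq4}\Big(|\nabla_0\bar v|^2+\frac{|\bar v|^2}{r^2}\Big)\rd^3x\leq C\|\rd v\|^2 .
\]
In particular the $L^2$ norm of $v$ on $\{4\leq r\leq6\}$ is at most $C\|\rd v\|$. By the Poincar\'e inequality the same holds on the fixed compact connected manifold $\{r\leq6\}\subset\AHd$. So $w=\psi\bar v$ satisfies
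\begin{equation}\label{ew}
\|v-w\|^2+\int_{\RR^3}|\nabla_0w|^2\,\rd^3x\leq C\|\rd v\|^2 .
\end{equation}
The function $w$ is bounded, compactly supported and smooth off a finite set, so it lies in $H^1(\RR^3)$. Put $W=\sum_{p\in P_0}|x_p|^{-2}$. Hardy's inequality on $\RR^3$, centred at each of the $2k+1$ poles, and the usual estimate for a mollifier give
\begin{equation}\label{ehardy}
\int_{\RR^3}\big(W|w|^2+|\varphi*w-w|^2\big)\,\rd^3x\leq C\int_{\RR^3}|\nabla_0w|^2\,\rd^3x .
\end{equation}

On $\{r\geq4\}$ we have $|V-\psi|\leq C\sqrt W$ and $1/r\leq\sqrt W$. Hence
\[
V/r^2\leq CW,\qquad V\,(V^{-1}\psi-1)^2\leq CW,\qquad V\,(V^{-1}\psi)^2\leq2 .
\]
By \eqref{ew} and \eqref{ehardy}, each term on the right of
\[
\frac vr=\frac wr+\frac{v-w}r,\qquad
\Pi v-v=V^{-1}\psi\,(\varphi*w-w)+(V^{-1}\psi-1)\,w+(w-v)
\]
now has norm at most $C\|\rd v\|$.
\end{proof}

\begin{thm}\label{tlin}
There is a constant $\gamma\in(0,\lambda/2]$, independent of $\ve$, with the following property. If $t=\gamma^{3/2}$ and $\gamma/2\leq c\leq\gamma$, then $L:H^{m+2}_c\to H^m_c$ is invertible for every $m\geq0$, and its inverse is bounded uniformly in $\ve$.
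\end{thm}

\begin{proof}
Put $L_c=e^{cr}Le^{-cr}$ and $\|v\|_*^2=\|\rd v\|^2+t\|v\|^2$, so that $\|v\|\,\|\rd v\|\leq t^{-1/2}\|v\|_*^2$. We estimate the three terms of $\la L_cv,v\ra$ for $v\in C^\infty_c$, with constants independent of $\gamma$. First,
\[
\la e^{cr}\Delta e^{-cr}v,v\ra=\|\rd v\|^2-c^2\|v\,\rd r\|^2\geq\|\rd v\|^2-C\gamma^2t^{-1}\|v\|_*^2 .
\]
Next, by \eqref{ecomm} and Lemma~\ref{lH},
\[
t\la e^{cr}\Pi e^{-cr}v,v\ra\geq t\|v\|^2-Ct\big(\gamma\|v\|+\|\rd v\|\big)\|v\|
\geq t\|v\|^2-C(\gamma+t^{1/2})\|v\|_*^2 .
\]
Finally, $\|re^{-\lambda r/2}\|\leq C$ by \eqref{evol}. So \eqref{eG} and Lemma~\ref{lH} give
\[
t\,|\la e^{cr}EGe^{-cr}v,v\ra|\leq Ct\gamma^{-1/2}\|v\|\int e^{-\lambda r/2}|v|\,\vol
\leq Ct\gamma^{-1/2}\|v\|\,\|v/r\|\leq C(t/\gamma)^{1/2}\|v\|_*^2 .
\]
All the errors are small if $\gamma^2\ll t\ll\gamma$. For $t=\gamma^{3/2}$ we obtain
\[
\la L_cv,v\ra\geq(1-C\gamma^{1/4})\|v\|_*^2 .
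\]
Fix $\gamma$ so that $C\gamma^{1/4}\leq\frac12$. The bilinear form of $L_c$ is then bounded and coercive on $H^1$, uniformly in $\ve$. By the Lax--Milgram theorem, the equation $L_cv=v'$ with $v'\in H^m$ has a unique solution $v\in H^1$, and $\|v\|_{H^1}\leq C\|v'\|$. Since $L-\Delta$ maps $H^0_c$ to $H^m_c$, the interior estimates for $\Delta$ give $\|v\|_{H^{m+2}}\leq C_m\|v'\|_{H^m}$.
\end{proof}

\section{Completion of the proof}\label{s5}

We now fix $\gamma$ and $t$ as in Theorem~\ref{tlin}. All weights $c,c'$ will lie in $[\gamma/2,\gamma]$.

\subsection{Solution on each fibre}

\begin{prop}\label{psol}
There are $b>0$ and $\ve_0>0$ such that, for $0<\ve<\ve_0$, the equation $\cF(u)=0$ has exactly one solution $u_\ve$ with $\|u_\ve\|_{5,\gamma}<b$. It satisfies
\[
\|u_\ve\|_{5,\gamma}\leq C\ve,\qquad \|u_\ve\|_{m,\gamma}\leq C_m\quad\text{for all }m .
\]
The derivative $L'$ of $\cF$ at $u_\ve$ is an isomorphism $H^{m+2}_c\to H^m_c$ for all $m\geq3$, and its inverse is bounded uniformly in $\ve$.
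\end{prop}

\begin{proof}
By \eqref{esmall}, $\|F\|_{m,\gamma}\leq C_m\ve$ and $\|Du\|_{3,c}\leq C\ve\|u\|_{5,c}$. In four dimensions $H^3$ is an algebra, so \eqref{eG} gives
\[
\|q(u,u')\|_{3,c}\leq C\|u\|_{5,c}\|u'\|_{5,c}.
\]
Hence, for small $\ve$, the map $u\mapsto-L^{-1}(F+Du+q(u,u))$ is a contraction of a ball of fixed radius $b$ in $H^5_\gamma$. Its fixed point $u=u_\ve$ has norm $O(\ve)$. It follows that $L'-L:H^5_c\to H^3_c$ has norm $O(\ve)$, so $L'$ is uniformly invertible between these spaces if $\ve_0$ is small.

For higher derivatives, put $\zeta=tB(\psi\,Gu)$ and write the equation as
\[
\Delta u+Du+Q\big(Su,\tfrac12Su+\zeta\big)=-F-(L-\Delta)u .
\]
Regard $\zeta$ and the right-hand side as given. By \eqref{eG} they are $O(\ve)$ in every $C^m$ and every $H^m_\gamma$ respectively. Also $u$ is $O(\ve)$ in $C^{2,1/2}$, by Sobolev embedding. So we have a second-order differential system for $u$ whose principal symbol is within $O(\ve)$ of that of $\Delta$. Difference quotients and the interior Schauder estimates bound $u$ uniformly in every $C^m$, with $\ve_0$ independent of $m$. We may then read the system as a linear elliptic one whose coefficients are bounded in every $C^m$, and the interior $L^2$ estimates bound $u$ in every $H^m_\gamma$.

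Consequently $L'$ is the sum of a uniformly elliptic differential operator, with coefficients bounded in every $C^m$, and an operator which is uniformly bounded from $H^0_c$ to every $H^m_c$. The interior estimates now extend its uniform invertibility from $m=3$ to all $m\geq3$.
\end{proof}

\subsection{Dependence on $\ve$}

Let $u$ be the function on $\cW^\circ$ which equals $u_\ve$ on $\Se_\ve$.

\begin{prop}\label{pu}
For every $c<\gamma$ we have $u\in\ve\,e^{-cr}C^\infty(\cW)$.
\end{prop}

\begin{proof}
Identify neighbouring fibres by the flow of $T$, and let $\cF^{(j)}$ be the $j$-th derivative in $\ve$ of the quadratic polynomial $\cF$. We claim that $\cF^{(j)}$ is a finite sum of terms of the kinds occurring in \eqref{eF}, with extra factors in $\kappa^nC^\infty$ for some $n=n(j)$, and possibly with extra derivatives on the kernels $K$ and $\varphi$.

For the smooth or exponentially small coefficients this is Lemma~\ref{lT}(i). For the convolutions, note that $T$ commutes with $v\mapsto\psi\bar v$ and acts on functions of $(x,\ve)$ as $\p_\ve|_x+\sum\xi_l\p_l$. If $\Phi$ is any derivative of $K$ or $\varphi$, integration by parts gives
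\begin{equation}\label{econv}
\p_\ve|_x(\Phi*w)=\Phi*(Tw+w\dv\xi)-\sum_l(\p_l\Phi)*(\xi_lw),
\end{equation}
and $T(\Phi*w)$ is obtained by adding $\sum\xi_l\,(\p_l\Phi*w)$. By \eqref{exi}, $\xi$ and its repeated derivatives by $T$ and the $\p_l$ have the form $\ve^{-n}\beta'(y)$ with $\beta'\in C_c^\infty(\RR^3\setminus0)$. Such functions lie in $\kappa^nC^\infty$, and the claim follows by induction.

We use the claim twice. First, $\kappa\leq1/\ve$. So, locally in $\ve>0$, the norms $\|\cdot\|_{m,\gamma}$ vary continuously and every $\cF^{(j)}$ is a bounded polynomial map $H^5_\gamma\to H^3_\gamma$. Thus $\cF$ is a smooth function of $(\ve,u)$ between fixed Banach spaces. By the implicit function theorem and the uniqueness in Proposition~\ref{psol}, $\ve\mapsto u_\ve\in H^5_\gamma$ is smooth for $\ve>0$.

Second, $\kappa\leq r$, and multiplication by $\kappa^n$ is uniformly bounded from $H^m_{c'}$ to $H^m_c$ if $c<c'$. So the constant, linear and bilinear parts of $\cF^{(j)}$ are bounded from $H^{m+2}_{c'}$ to $H^m_c$, uniformly in $\ve$, for $m\geq3$. We deduce by induction on $j$ that
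\begin{equation}\label{eind}
\sup_{0<\ve<\ve_0}\|T^ju\|_{m,c}<\infty\qquad\text{for all $m$ and all }c<\gamma .
\end{equation}
The case $j=0$ is in Proposition~\ref{psol}. For $j\geq1$, differentiate $\cF(u)=0$ $j$ times. This expresses $L'(T^ju)$ as a finite sum of parts of $\cF^{(0)},\ldots,\cF^{(j)}$ evaluated on $u,\ldots,T^{j-1}u$. The sum is uniformly bounded in every $H^m_c$, by the inductive hypothesis with a weight $c'\in(c,\gamma)$. Inverting $L'$ gives \eqref{eind}.

By \eqref{eind} and Sobolev embedding, $u$ is smooth on $\cW^\circ$ and satisfies the hypothesis of Lemma~\ref{lT}(ii). So $e^{cr}u$ is smooth on $\cW$. It vanishes on $\pi^{-1}(0)$ because $\|u_\ve\|_{5,\gamma}\leq C\ve$.
\end{proof}

\subsection{The long-range term}

\begin{prop}\label{pU}
As a function of $(x,\ve)$, $Gu$ is smooth on $\ol{\RR^3}\times I$. It vanishes at $\ve=0$ and on the sphere at infinity.
\end{prop}

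\begin{proof}
By \eqref{econv} and \eqref{eind}, each $(\p_\ve|_x)^jGu$ is a finite sum of integrals
\[
\int(\p^JK)(x-x')\,w(x',\ve)\,\rd^3x',\qquad |w(x',\ve)|\leq Ce^{-\gamma|x'|/2}.
\]
We claim that the norm of $K(\,\cdot-x')$ in $C^m(\ol{\RR^3})$ grows at most polynomially in $|x'|$. Write $x=n/\rho$ with $|n|=1$. Where $|x|\geq2|x'|+2$, the claim follows from
\[
K(x-x')=\frac{\rho}{4\pi|n-\rho x'|},\qquad |n-\rho x'|\geq\tfrac12 .
\]
Where $|x|\leq2|x'|+2$, it holds because the euclidean derivatives of $K$ are bounded and smooth differential operators on $\ol{\RR^3}$ have euclidean coefficients of polynomial growth. The $\p_l$ are smooth vector fields on $\ol{\RR^3}$, so the claim also holds for $\p^JK$.

Thus the integrals are bounded in every $C^m(\ol{\RR^3})$, uniformly in $\ve$, and $Gu$ is smooth. It vanishes at infinity because $K$ does, and at $\ve=0$ by \eqref{eG} and Proposition~\ref{psol}.
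\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{pU}, $\psi\,Gu$ lies in $\ve r^{-1}C^\infty(\ol{\RR^3}\times I)$, so its second derivatives in $x$ lie in $\ve r^{-3}C^\infty(\ol{\RR^3}\times I)$. Since $\ve$, $1/r$, $x/r$ and $\rd x$ are smooth where $r\geq4$, it follows that $B(\psi\,Gu)$ is $\ve r^{-3}$ times a smooth triple on $\cW$. By Proposition~\ref{pu}, so is $Su$.

Hence the triple $\wh\omega$ of \eqref{eansatz} is smooth on $\cW$, and it is definite if $\ve_0$ is small. It is closed and $Q(\wh\omega,\wh\omega)=0$. So $\bg=g_{\wh\omega}$ is a smooth metric on $T_\phi(\cW/I)$ which is hyperK\"ahler on each $\Se_\ve$, and
\[
\bg-g\in\ve\,r^{-3}C^\infty(\cW).
\]
In particular $\bg$ is complete on each $\Se_\ve$, and it has the boundary values \eqref{ebv} by Proposition~\ref{papprox}.

Finally, fix $\ve>0$ and let $r\to\infty$. Up to exponentially decaying terms, the coefficients of $\bg-g_{\GH}$ in the frame \eqref{eframe} lie in $r^{-3}C^\infty(\ol{\RR^3})$. So this difference is $O(r^{-3})$, and each derivative gains a further power of $r$. Since $h$ is even, $V=1+(k-2)/r+O(r^{-3})$. The end of $(\Se_\ve,\bg)$ is therefore ALF of type $D_k$. \qed

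\begin{rmk}
The proof gives a little more than the theorem. On $\{r\geq4\}$, the triple $\wh\omega$ is circle-invariant up to an error $O(e^{-\gamma r/2})$, uniformly in $\ve$. Near the Taub--NUT centres the circle symmetry is thus broken only by terms which are exponentially small in $1/\ve$.
\end{rmk}

\end{document}
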